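\documentclass{article}
\begin{document}

\title{On the equation of state of homothetic cosmological fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We ask which dissipative fluids can move such that $u^i/T$ is a
homothetic vector. No further spacetime symmetry and no form of the
equation of state are prescribed. For conserved particle number,
thermodynamic stability and a sound speed $c_s\le 1$ force the
equilibrium pressure to be stiff, $p=\rho$, on every complete orbit.
A softer phase has a finite lifetime, which we determine. If particles
are produced at a rate $\Gamma\le\gamma_0H$, an eternal expansion
requires $p/\rho\ge(1-\gamma_0)/(1+\gamma_0)$, and this bound is
optimal. Spontaneous production with $\Gamma\le2H$ drives a medium
with $p\le\rho$ to the stiff limit. The factor 2 is optimal as well.
\end{abstract}

\section{Introduction}

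Self-similarity in general relativity is expressed by a homothetic
vector (see the review \cite{CaCo}). If this vector is parallel to the
flow of a fluid with isotropic pressure $P$ and energy density $\rho$,
then $\rho+3P=0$ \cite{CaCo,Eardley}. That relation concerns the total
pressure. Our subject is the extent to which the symmetry also fixes
the equilibrium pressure of a dissipative medium.

The link between timelike symmetries and thermodynamics is the vector
$\xi^i=u^i/T$, formed from the four-velocity and the temperature.
Radiation can stay in equilibrium during the expansion when $\xi^i$ is
a conformal Killing vector \cite{TauWei}. Perfect fluids with such a
vector were studied in \cite{Coley}. Zimdahl \cite{Z98} showed that
other media can share the symmetry if particles are produced
isentropically at a suitable rate, and Zimdahl and Balakin \cite{ZB}
discussed its relation to entropy production.

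We describe the medium by the particle flow $N^i=nu^i$ and the
energy-momentum tensor
\begin{equation}
T^{ik}=\rho u^iu^k+(p+\Pi)h^{ik}+q^iu^k+q^ku^i+\pi^{ik}\ ,
\label{emt}
\end{equation}
where $h^{ik}=g^{ik}+u^iu^k$. Here $p$ is the equilibrium pressure,
$\Pi$ the viscous pressure, $q^i$ the heat flux and $\pi^{ik}$ the
anisotropic stress. We write $\Theta=3H=u^i_{;i}$ for the expansion,
$\Gamma$ for the particle production rate, $\mu$ for the chemical
potential and $s$ for the entropy per particle. Einstein's equations
are $G_{ik}=\kappa T_{ik}$.

Daishev and Zimdahl \cite{DZ} found that a homothetic $\xi^i$ leads to
$p=\rho$ and $\Pi=-\frac43\rho$, a dissipative Zel'dovich fluid. We
know of no later extension of this result. It is derived for a
Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe, for a linear
law $p=w\rho$ with constant $w$, and in the two cases $\dot s=0$ and
$\Gamma=0$. In the second case the relation $\rho\propto T^2$, which the
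symmetry provides only along the flow, is used at fixed $n$. This is
justified if $\mu$ vanishes identically, but not in general.

We remove all these restrictions and require instead that the equation
of state be stable and causal. Both requirements are standard
\cite{HL,GAH}. They have been used to bound the pressure of dense
matter at zero temperature \cite{KK}, and recently between arbitrary
pairs of thermal states \cite{Mroczek}. Combined with the symmetry,
they give a differential inequality along each world line. We show that
it is also sufficient whenever it holds strictly, and draw three
conclusions from it.
\begin{itemize}
\item[(A)] For $\Gamma=0$ the result $p=\rho$ holds on every complete
orbit, in any spacetime and for any stable and causal equation of
state.
\item[(B)] With particle production it can fail, even for $\dot s=0$.
It is replaced by an optimal lower bound on $p/\rho$.
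\item[(C)] It returns as a late-time limit if $p\le\rho$,
$\mu\Gamma\le0$ and $\Gamma\le2H$. For $\Gamma>2H$ there are
counterexamples even with a linear equation of state.
\end{itemize}

Section \ref{thermo} formulates stability and causality. The
differential inequality and its converse are obtained in section
\ref{conformal}, where only conformal symmetry is needed. Section
\ref{homothetic} derives (A), section \ref{production} derives (B) and
(C), and section \ref{conclusion} concludes.

\section{Thermodynamic relations}
\label{thermo}

An equation of state is an entropy density $\sigma(\rho,n)=ns$ which is
twice continuously differentiable on an open set of states. The Gibbs
and Euler relations
\begin{equation}
\mbox{d}\sigma=\frac{\mbox{d}\rho}{T}-\psi\,\mbox{d}n\ ,\qquad
\rho+p=T(\sigma+\psi n)\ ,\qquad \psi\equiv\frac{\mu}{T}\ ,
\label{gibbs}
\end{equation}
define $T$, $\mu$ and $p$. Throughout, $\rho$, $n$, $T$ and $\rho+p$ are
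positive. From (\ref{gibbs}) one has
\begin{equation}
nT\,\mbox{d}s=\mbox{d}\rho-(\rho+p)\frac{\mbox{d}n}{n}
\label{ds}
\end{equation}
and the Gibbs-Duhem relation
\begin{equation}
\mbox{d}p=(\rho+p)\frac{\mbox{d}T}{T}+nT\,\mbox{d}\psi\ .
\label{gd}
\end{equation}
With a dot for the derivative along $u^i$, the particle number and
energy balances are
\begin{equation}
\dot n+\Theta n=n\Gamma\ ,\qquad
\dot\rho+\Theta(\rho+p+\Pi)+q^i_{;i}+\dot u_iq^i+\pi^{ik}u_{i;k}=0\ .
\label{balance}
\end{equation}
As in \cite{DZ}, no transport equations are imposed.

Let $Q$ be the Hessian of $\sigma$ multiplied by $-T$. For two
displacements $e_j=(\delta_j\rho,\delta_jn)$ in state space, Eq.
(\ref{gibbs}) gives
\begin{equation}
Q(e_1,e_2)=\delta_1\rho\,\frac{\delta_2T}{T}
+T\,\delta_1n\,\delta_2\psi\ .
\label{Q}
\end{equation}
According to (\ref{ds}), the displacement $v\equiv(\rho+p,\,n)$ is
isentropic. Comparing (\ref{Q}) with (\ref{gd}), we find for every
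$e=(\delta\rho,\delta n)$
\begin{equation}
Q(v,e)=\delta p\ ,\qquad Q(v,v)=(\rho+p)\,c_s^2\ ,
\label{Qv}
\end{equation}
where $c_s^2=(\partial p/\partial\rho)_s$ is the squared adiabatic sound
speed.

We call an equation of state {\it stable} if $Q$ is positive
semidefinite, {\it causal} if $c_s^2\le1$, and {\it admissible} if it
has both properties. In the admissible case the Cauchy-Schwarz
inequality for $Q$ yields
\begin{equation}
(\delta p)^2\le c_s^2\,(\rho+p)\,Q(e,e)\le(\rho+p)\,Q(e,e)\ .
\label{cs}
\end{equation}
The outer inequality is the infinitesimal form of the two-state bounds
of Mroczek \cite{Mroczek}. It holds for an arbitrary displacement,
which need not be isentropic.

\section{Conformal symmetry}
\label{conformal}

Let $\xi^i=u^i/T$ satisfy
\begin{equation}
\pounds_\xi g_{ik}=\phi\,g_{ik}\ ,\qquad \phi>0\ .
\label{ckv}
\end{equation}
The projections of this equation along and orthogonal to $u^i$ show
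that the shear vanishes and that (cf. \cite{Z98})
\begin{equation}
H=\frac12\phi T=-\frac{\dot T}{T}\ .
\label{HT}
\end{equation}
From now on we follow a single world line. On it we define a length
scale $a$ by $\dot a/a=H$, and a prime denotes the derivative with
respect to $x\equiv\ln a$. Then
\begin{equation}
\frac{T'}{T}=-1\ ,\qquad \frac{n'}{n}=\gamma-3\ ,\qquad
\gamma\equiv\frac{\Gamma}{H}\ .
\label{Tn}
\end{equation}
The rate $\gamma$ may be any continuous function of $x$. We introduce
\begin{equation}
Y\equiv1+\frac{p'}{\rho+p}=\frac{nT\psi'}{\rho+p}\ ,\qquad
D\equiv Y(\gamma-Y)-2-\frac{(\rho+p)'}{\rho+p}\ ,
\label{YD}
\end{equation}
where the second expression for $Y$ follows from (\ref{gd}).

Take $e=(\rho',n')$. Equations (\ref{Q}) and (\ref{Tn}) give
$Q(e,e)=-\rho'+(\gamma-3)(\rho+p)Y$. Eliminating $\rho'$ with
(\ref{YD}), we obtain
\begin{equation}
Q(v,e)=(\rho+p)(Y-1)\ ,\qquad
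Q(e,e)=(\rho+p)\left[(Y-1)^2+D\right]\ .
\label{Qee}
\end{equation}
These identities hold for every equation of state. For an admissible
one, (\ref{cs}) implies $D\ge0$, that is,
\begin{equation}
\left(\ln\left[(\rho+p)a^2\right]\right)'\le Y(\gamma-Y)\ .
\label{master}
\end{equation}
The field equations have not been used so far.

Inequality (\ref{master}) has a converse. By a {\it history} we mean
smooth functions $\rho(x)$, $p(x)$, $n(x)$ on an open interval, with
$\rho$, $n$, $\rho+p$ positive, $\rho'<0$ and $T\propto e^{-x}$. These
data determine $\gamma$, $Y$ and $D$. Suppose that $D>0$. Define
$\psi(x)$, up to a free constant, by (\ref{YD}), and put
$\sigma_*(x)=(\rho+p)/T-\psi n$. Differentiation gives
$\sigma_*'=\rho'/T-\psi n'$. For a nearby state $(\bar\rho,\bar n)$ let
$x$ be the solution of $\rho(x)=\bar\rho$, and set
\begin{equation}
\sigma(\bar\rho,\bar n)=\sigma_*(x)-\psi(x)\left[\bar n-n(x)\right]
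-\frac12K(x)\left[\bar n-n(x)\right]^2\ .
\label{construct}
\end{equation}
On the curve $\bar n=n(x)$ the first derivatives of $\sigma$ are $1/T$
and $-\psi$. Hence (\ref{construct}) reproduces the prescribed
temperature and pressure. In particular, (\ref{Qee}) holds and
$Q(e,e)>0$.

It remains to choose $K$. For $f=(0,1)$ we have $Q(f,f)=TK$ and
$Q(f,e)=T\psi'$. We take
\begin{equation}
TK=\frac{(T\psi')^2}{Q(e,e)}+\varepsilon(x)\ ,\qquad\varepsilon>0\ .
\end{equation}
The vectors $e$ and $f$ form a basis, and for $z=\lambda e+\beta f$
\begin{equation}
Q(z,z)=\frac{Q(e,z)^2}{Q(e,e)}+\varepsilon\beta^2\ .
\end{equation}
Thus $Q$ is positive definite. The choice $z=v$, whose component
$\beta$ does not depend on $\varepsilon$, gives
\begin{equation}
c_s^2=\frac{(Y-1)^2}{(Y-1)^2+D}+\frac{\varepsilon\beta^2}{\rho+p}\ .
\end{equation}
This is less than 1 for a sufficiently small smooth $\varepsilon(x)$.
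By continuity, all these strict inequalities persist near the curve.

Any history also solves the flat FLRW equations, if $H$ is defined by
$3H^2=\kappa\rho$ and $\Pi$ by the energy balance. The vector
$u^i/T\propto au^i$ is then conformal. It is homothetic if
$\rho\propto a^{-2}$. We have shown: {\it every admissible medium with
the symmetry (\ref{ckv}) has $D\ge0$. Conversely, every history with
$D>0$ occurs in a FLRW universe, for an equation of state which is
admissible in a neighborhood of the states passed through.}

A first consequence follows from $Y(\gamma-Y)\le\gamma^2/4$. {\it If
$|\Gamma|\le\gamma_0H$ with a constant $\gamma_0$, then
\begin{equation}
(\rho+p)\,a^{2-\gamma_0^2/4}\quad\mbox{is non-increasing.}
\label{mono}
\end{equation}}
For $\gamma_0\le2$ the exponent is optimal. Indeed, take
$\gamma=\gamma_0$ and $\rho\propto a^{-r}$ with any
$r>2-\gamma_0^2/4$, and fix a constant ratio $p/\rho\in[0,1)$ by
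$rp/(\rho+p)=1-\gamma_0/2$. This history has $Y=\gamma_0/2$ and $D>0$.

For $\Gamma=0$ and $p\ge0$, statement (\ref{mono}) bounds $\rho a^2$
towards the future. In a FLRW universe $\dot a$ is then bounded, so
that no viscous pressure can sustain power-law or exponential inflation
under the condition (\ref{ckv}). The borderline behavior $a\propto t$ is
that of a homothetic motion.

\section{Homothetic motion}
\label{homothetic}

Let $\phi$ be a positive constant. Then (\ref{HT}) gives
$1/T=\phi t/2$ and $a\propto t$, where $t$ is the proper time from a
suitable origin. We call a world line {\it eternal} if it extends to
$t\to\infty$. We call it {\it complete} if it covers the whole range
$0<t<\infty$, which means that it is a complete orbit of $\xi^i$.

A homothety preserves the connection, so that $\pounds_\xi G_{ik}=0$.
By the field equations, $T_{ik}\xi^i\xi^k=\rho/T^2$ is therefore
constant along the flow:
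\begin{equation}
\rho'=-2\rho\ .
\label{rho}
\end{equation}
Since the shear vanishes, the energy balance (\ref{balance}) becomes
\begin{equation}
\Pi=-p-\frac{\rho}{3}-\frac{q^i_{;i}+\dot u_iq^i}{\Theta}\ .
\label{Pi}
\end{equation}
Homogeneity is not required here. For example, $t\partial_t$ is
homothetic for $-\mbox{d}t^2+t^2\mbox{d}l^2$ with any three-metric
$\mbox{d}l^2$.

We write $w\equiv p/\rho$, which is now a function of $x$, and measure
the departure from stiffness by
\begin{equation}
U\equiv\frac{\rho-p}{\rho+p}=\frac{1-w}{1+w}>-1\ .
\end{equation}
From $\rho+p=2\rho/(1+U)$ and (\ref{rho}) it follows that
\[
\frac{(\rho+p)'}{\rho+p}=-2-\frac{U'}{1+U}\ ,\qquad
Y=U-\frac{U'}{1+U}\ .
\]
The content of (\ref{master}) is thus
\begin{equation}
U'=(1+U)(U-Y)\ ,\qquad D=U-Y^2-(1-\gamma)Y\ge0\ .
\label{system}
\end{equation}

In this section we take $\Gamma=0$. Then $Y^2+Y\le U$, which requires
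$U\ge-1/4$ and
\begin{equation}
Y\le y\equiv\frac12\left(\sqrt{1+4U}-1\right)\ .
\label{y}
\end{equation}
Since $U=y+y^2$, we arrive at
\begin{equation}
U'\ge(1+U)\,y^2\ .
\label{growth}
\end{equation}
In particular, $U$ never decreases.

Suppose first that $U(x_0)>0$. Then $y$ stays positive, and integration
of (\ref{growth}) up to any $x_1>x_0$ gives
\begin{equation}
x_1-x_0\le L\left(y(x_0)\right)-L\left(y(x_1)\right)
<L\left(y(x_0)\right)\ ,
\label{life}
\end{equation}
where
\begin{equation}
L(y)\equiv\int_y^\infty\frac{(2z+1)\,\mbox{d}z}{z^2(1+z+z^2)}
=\frac1y+\frac12\ln\frac{1+y+y^2}{y^2}
-\sqrt3\arctan\frac{\sqrt3}{2y+1}\ .
\end{equation}
The world line is therefore not eternal.

Suppose next that $U(x_0)<0$. For $x<x_0$ we have $y\le y(x_0)<0$, and
hence $U'\ge\frac34y(x_0)^2$. Going backwards, $U$ would fall below
$-1/4$ after a finite interval in $x$. The world line is therefore not
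complete.

Only $U\equiv0$ is left. In that case $Y=D=0$, so that $\psi$ is
constant. Moreover, $Q(e,e)=-Q(v,e)=\rho+p$ by (\ref{Qee}), and
(\ref{cs}) forces $c_s=1$. This proves:

\medskip\noindent
(A) {\it Let $u^i/T$ be homothetic, the equation of state admissible
and $\Gamma=0$. On every complete world line, and on every eternal one
with $p\le\rho$,
\begin{equation}
p=\rho\ ,\qquad c_s=1\ ,\qquad \frac{\mu}{T}={\rm const}\ .
\label{rigid}
\end{equation}
If the heat flux vanishes, then $\Pi=-\frac43\rho$. Once $p<\rho$, the
remaining number of e-folds of homothetic motion is bounded by
(\ref{life}).}
\medskip

The bound (\ref{life}) is optimal. The solutions of
$U'=(1+U)(y^2+\eta)$ with $U>0$ and a constant $0<\eta<1$ have
$Y=y-\eta$ and $D=\eta(2y+1-\eta)>0$. They occur for admissible media by
section \ref{conformal}, and they approach the bound as $\eta\to0$. As
an illustration, a medium that starts with $p=\rho/3$ can remain
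homothetic with $p\ge0$ for at most
\[
L\left(\frac{\sqrt3-1}{2}\right)-L\left(\frac{\sqrt5-1}{2}\right)<1.28
\]
e-folds.

The conclusions $p=\rho$ and $c_s=1$ extend to mixtures with several
conserved currents $n_Au^i$. One only has to read products such as
$n\,\mbox{d}\psi$ as sums over the species. Equations (\ref{Qv}),
(\ref{Qee}) and (\ref{system}) keep their form.

For one species, the state (\ref{rigid}) is marginal with respect to
stability as well as causality. We have $e+v=(0,-2n)$ and
$Q(e+v,e+v)=0$. Hence $f=(0,1)$ lies in the kernel of $Q$, and
(\ref{Qv}) gives $(\partial p/\partial n)_\rho=0$ and
$(\partial p/\partial\rho)_n=1$. Bemfica, Disconzi and Noronha
\cite{BDN} prove causality of the Israel-Stewart theory with bulk
viscosity $\zeta$ and relaxation time $\tau$ under the condition
\begin{equation}
\frac{\zeta/\tau+n(\partial p/\partial n)_\rho}{\rho+p+\Pi}
\le1-\left(\frac{\partial p}{\partial\rho}\right)_n\ .
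\end{equation}
With $\Pi=-\frac43\rho$ it reduces to $\zeta/\tau\le0$. No medium with
positive $\zeta$ and $\tau$ satisfies it in the situation of (A).

Finally, we show that neither stability nor causality can be dropped
from (A). Consider, for all positive $\rho$ and $n$,
\begin{equation}
\sigma=\rho^{\,b}n^{c}\ ,\qquad b>0\ .
\label{family}
\end{equation}
Here $T=\rho/(b\sigma)$, $\mu=-cT\sigma/n$ and $p=w\rho$ with the
constant $w=c_s^2=(1-b-c)/b$. For $w>0$ this function is concave
precisely if $c\ge0$. For a constant rate $\gamma$, the laws (\ref{Tn})
and (\ref{rho}) are compatible with (\ref{family}) if
$2b+(3-\gamma)c=1$. This is solved by
\begin{equation}
b=\frac{2-\gamma}{\Delta}\ ,\qquad c=\frac{w-1}{\Delta}\ ,\qquad
\Delta\equiv(3-\gamma)(1+w)-2\ .
\label{bc}
\end{equation}
For $\gamma=0$ we have $\Delta=1+3w$, and there is a complete
homothetic solution for every $w>0$. It is causal but unstable for
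$w<1$, and stable but acausal for $w>1$. The value $w=1$ gives the
admissible medium $\sigma=\sqrt\rho$. So the linear law by itself does
not select the stiff fluid when $\mu\neq0$.

\section{Particle production}
\label{production}

We keep the homothetic condition and allow $\Gamma\neq0$. From
(\ref{ds}), (\ref{Tn}) and (\ref{rho}) we obtain
\begin{equation}
nTs'=(\rho+p)(2-U-\gamma)\ .
\label{sprime}
\end{equation}

Assume that $\gamma\le\gamma_0$ with a constant $\gamma_0\ge0$. At a
point where $U>\gamma_0$, let $y_0$ be the larger root of
$y_0^2+(1-\gamma_0)y_0=U$. The left-hand side equals $\gamma_0$ at
$y_0=\gamma_0$ and increases from there on, so that $y_0>\gamma_0$. If
$Y$ exceeded $y_0$, we would have
\[
Y^2+(1-\gamma)Y\ge Y^2+(1-\gamma_0)Y>U\ ,
\]
contrary to (\ref{system}). Hence $Y\le y_0$, and
\begin{equation}
U'\ge(1+U)\,y_0\,(y_0-\gamma_0)>0\ .
\label{growth2}
\end{equation}
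Once $U$ exceeds $\gamma_0$ it continues to grow. The lower bound in
(\ref{growth2}) behaves as $U^2$ for large $U$, so $U$ would diverge at
a finite $x$. An eternal world line must therefore have
$U\le\gamma_0$.

Conversely, a history with constant $U$ and $\gamma$ has $Y=U$ and
$D=U(\gamma-U)$. By section \ref{conformal} it occurs for an admissible
medium whenever $0<U<\gamma$. We conclude:

\medskip\noindent
(B) {\it Let $u^i/T$ be homothetic, the equation of state admissible
and $\Gamma\le\gamma_0H$ with $\gamma_0\ge0$. On an eternal world line,
at all times,
\begin{equation}
\frac{p}{\rho}\ge\frac{1-\gamma_0}{1+\gamma_0}\ .
\label{B}
\end{equation}
Every constant ratio $p/\rho$ with
$(1-\gamma_0)/(1+\gamma_0)<p/\rho<1$ occurs in a complete FLRW solution
which satisfies these assumptions.}
\medskip

For $0<w<1$ we may choose $U<\gamma\le\min(\gamma_0,2-U)$ in these
examples. They then have $p>0$, $\Pi<0$, $\Gamma>0$ and $\dot s\ge0$.
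The choice $\gamma=2-U$ is the isentropic production of \cite{Prig,Calv},
and it satisfies $0<U<\gamma$ for every $0<w<1$. The stiff fluid found
in \cite{DZ} for $\dot s=0$ thus depends on $p=w\rho$ being valid off
the trajectory too.

The stiff fluid reappears if the production is spontaneous. For $q^i=0$
the entropy balance is
\begin{equation}
T(\sigma u^i)_{;i}=-\Theta\Pi-\mu n\Gamma\ .
\end{equation}
The condition $\mu\Gamma\le0$ says that the last term is non-negative by
itself, as for a chemical reaction which runs towards equilibrium.
Consider an eternal world line on which
\begin{equation}
p\le\rho\ ,\qquad\mu\Gamma\le0\ ,\qquad\gamma\le2\ .
\label{spont}
\end{equation}
By (\ref{sprime}), the third condition follows from the first whenever
$\dot s\ge0$. We define
\begin{equation}
V\equiv1-w\in[0,2)\ ,\qquad F\equiv\frac{\rho}{nT}\ ,\qquad
J\equiv\psi+FV=2F-s\ .
\end{equation}
Equations (\ref{Tn}), (\ref{YD}) and (\ref{rho}) give
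$(1+w)Y=V-V'$ and
\begin{equation}
F'=(2-\gamma)F\ ,\qquad\psi'=F(V-V')\ ,\qquad J'=(3-\gamma)FV\ .
\label{FJ}
\end{equation}

We first show that the locally Lipschitz function
$M\equiv\min(V,J/F)$ is nowhere positive. At a point with $M>0$ we
distinguish three cases.
\begin{itemize}
\item If $\psi<0$, then $M=J/F$, and (\ref{FJ}) gives
$M'=M+(3-\gamma)(V-M)\ge M$.
\item If $\psi=\psi'=0$, then $V$ and $J/F$ agree to first order, and
$M'=V'=V=M$.
\item If $\psi>0$, then $M=V$ and $\gamma\le0$. We use
(\ref{growth2}) with $\gamma_0=0$ and $V=2U/(1+U)$ to obtain
$M'\ge2y^2/(1+y+y^2)$, with $y$ from (\ref{y}). This bound is a positive
increasing function of $M$.
\end{itemize}
The remaining points are isolated zeros of $\psi$ and form a countable
set. So if $M$ were positive somewhere, it would grow at least linearly
in $x$ from there on. This contradicts $M<2$.

Since $M\le0$, we have $V=0$ wherever $J>0$. By (\ref{FJ}), $J'$ then
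vanishes there. Consequently, either $J$ is a positive constant and
$p\equiv\rho$, or $J\le0$ on the whole world line. In the second case we
integrate $J'\ge FV$ and use that $F$ does not decrease. For every
$x_0$ this yields
\begin{equation}
\int_{x_0}^\infty(1-w)\,\mbox{d}x\le-\frac{J(x_0)}{F(x_0)}
=\left.\frac{nTs}{\rho}\right|_{x_0}-2\ .
\label{integral}
\end{equation}

To pass to a pointwise limit, note that for $Y>0$ and $\gamma\le2$ the
inequality (\ref{system}) implies $Y^2-Y\le U$. Thus $Y\le1+\sqrt U$ in
all cases, and
\[
(1+w)Y\le1+w+\sqrt{1-w^2}\le3\ .
\]
It follows that $V'\ge-3$, and therefore
$V(x)^2\le6\int_x^\infty V\,\mbox{d}x$. The right-hand side tends to
zero by (\ref{integral}). We have proved:

\medskip\noindent
(C) {\it Let $u^i/T$ be homothetic and the equation of state
admissible. On an eternal world line which satisfies (\ref{spont}),
either $p\equiv\rho$ or (\ref{integral}) holds. In both cases
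$p/\rho\to1$ as $t\to\infty$. If the heat flux vanishes, then also
$\Pi/\rho\to-4/3$.}
\medskip

Three examples show the limits of this statement.

First, the factor 2 cannot be increased. For any $\gamma>2$ and $0<w<1$,
Eq. (\ref{bc}) gives $\Delta<0$, so that $b$ and $c$ are positive. The
medium (\ref{family}) is then admissible for all $\rho$ and $n$ and has
$\mu\Gamma<0$. It moves homothetically for all times with $p=w\rho$,
while the comoving entropy $\sigma a^3$ grows as $a^2$. The threshold
$\Gamma=2H$ is the production rate found in \cite{DZ}.

Second, the sign condition on $\mu\Gamma$ is needed. The medium with
$p=T^2/2+\mu^4/4$ and $\mu>0$ has $\sigma=T$, $n=\mu^3$ and
$\rho=T^2/2+3\mu^4/4$. It is admissible everywhere, since
\[
Q(e,e)=(\delta T)^2+3\mu^2(\delta\mu)^2\ ,\qquad
c_s^2=\frac{T^2+\mu^4/3}{T^2+\mu^4}\ .
\]
The curves $\mu^4=\lambda T^2$ with $\lambda>0$ are homothetic
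histories. They have $\gamma=3/2$, $\dot s>0$ and the constant ratio
$w=(2+\lambda)/(2+3\lambda)<1$.

Third, the limit cannot be replaced by an equality. The history with
$\gamma=1$ and $U=e^{-2x}/10$ on $x>0$ has $0<Y\le3U$, so that
$D=U-Y^2>0$. Its $\psi'=F(1+w)Y$ is of order $e^{-x}$, and we may choose
the integration constant such that $\psi<0$ throughout. All conditions
(\ref{spont}) hold, but $p<\rho$ at every finite time.

\section{Conclusion}
\label{conclusion}

When $u^i/T$ is homothetic, stability and causality restrict the
equilibrium pressure through the inequality (\ref{system}). Apart from
the borderline case $D=0$, this inequality decides which histories
belong to an equation of state that is admissible near the trajectory.
For conserved particles the only complete history is that of the
Zel'dovich fluid. A linear equation of state, a vanishing chemical
potential and spatial homogeneity are not needed for this conclusion.
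A medium with $p<\rho$ can remain homothetic forever only if $\Gamma/H$
later reaches or approaches its present value of $(\rho-p)/(\rho+p)$.
If the production is spontaneous, $p\le\rho$ and the entropy per
particle does not decrease, the medium becomes stiff at late times.

\end{document}
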